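\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Uc}{\mathcal U}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ini}{in}

\title{On face numbers of simplicial balls and simple polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the $g$-theorem one can decide in polynomial time whether a given vector is the $f$-vector of a simplicial sphere, or of a simple polytope. The search for a corresponding description for simplicial balls and unbounded simple polyhedra goes back to Billera and Lee. The main result of this paper is that both recognition problems are NP-hard, the dimension being part of the input. Thus there is no efficiently checkable analogue of the $g$-theorem for these objects unless $\mathrm{P}=\mathrm{NP}$. The proof rests on the realization of the canonical module of a ball as an ideal of its face ring.
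\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex of dimension $d-1$ with $f_{i-1}$ faces of cardinality $i$. Its $f$-vector carries the same information as its \emph{$h$-polynomial}
$$
h(\Delta,t)=\sum_{i=0}^d h_it^i=\sum_{i=0}^d f_{i-1}t^i(1-t)^{d-i}.
$$
The $g$-theorem of Billera--Lee \cite{BL1} and Stanley \cite{St} lists the $h$-polynomials of simplicial polytopes, and by \cite{Ad} and \cite{PP} the list is the same for simplicial spheres. (See Bruns--Herzog \cite{BH} and Ziegler \cite{Z} for the background.)

It is natural to ask for such a list for simplicial balls. A basic class of examples is formed by the \emph{polytopal balls}, by which we mean the complexes obtained by deleting a vertex from the boundary of a simplicial polytope. They are shellable, and they are dual to unbounded simple polyhedra.

In 1981 Billera and Lee \cite{BL2} derived necessary conditions from the $g$-theorem and conjectured that these characterize the $f$-vectors of balls. Lee and Schmidt \cite{LS} confirmed this up to dimension $4$. Kolins \cite{Ko} gave counterexamples in all higher dimensions, and further necessary conditions were found recently by Grisales G\'omez, Murai and Novik \cite{GMN}. For the larger class of simplicial cell balls there is a complete answer, due to Murai \cite{Mu}. For simplicial balls the problem of finding an analogue of the $g$-theorem has remained open.

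Nevo \cite{Ne} proposed to measure the difficulty of such problems by computational complexity. The conditions of the $g$-theorem, those of Billera--Lee and those of Murai can all be tested in time polynomial in the binary length of the vector. We show that in this sense the problem for balls has a negative solution.

\begin{theorem}
\label{main}
Let $\mathcal B$ be a class of homology balls over $\FF_2$ which contains all polytopal balls. Then it is NP-hard to decide whether a given integer vector, written in binary, is the $f$-vector of a member of $\mathcal B$.
\end{theorem}

For example, $\mathcal B$ may consist of all simplicial balls, all PL balls or all shellable balls. The same conclusion holds for simple polyhedra (Corollary \ref{polyhedra}). Note that the dimension is part of the input. We make no claim about a fixed dimension, and the theorem does not exclude a characterization that is hard to check.

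Our starting point is a theorem of Hochster, extended to toric face rings by Ichim and R\"omer \cite{IR}: the canonical module of a ball is the ideal defining its boundary. We recall it in Section \ref{prelim}. After an Artinian reduction the canonical module has no socle in low degrees, and so it cannot meet an ideal concentrated in these degrees. In Section \ref{canonical} we deduce that certain $h$-vectors of balls prescribe the degree sequences of an order ideal of monomials and of its restriction to a subset of the variables. In Section \ref{cuts} we construct polytopal balls for a family of such data. In Section \ref{reduction} we show that this family is rich enough to encode the partition problem.

\section{Face rings and order ideals}
\label{prelim}

Here we collect the known results on which the proofs depend. Throughout, $K$ is an algebraically closed field of characteristic $2$, and $K[\Delta]$ is the Stanley--Reisner ring of $\Delta$. Its Hilbert series is $h(\Delta,t)/(1-t)^d$.

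A \emph{homology ball} of dimension $d-1$ is a Cohen--Macaulay complex $\Delta$ over $\FF_2$ of that dimension with the following properties. The top reduced homology of the link of each face has dimension at most $1$, and the faces for which it vanishes form a $(d-2)$-dimensional homology sphere $\partial\Delta$ over $\FF_2$. Every triangulation of a ball is a homology ball.

\begin{theorem}[{\cite[Section 5.7]{BH}, \cite[Theorem 3.1 and its proof]{IR}}]
\label{hochster}
Let $\Delta$ be a homology ball. Then the kernel of $K[\Delta]\to K[\partial\Delta]$ is isomorphic to the graded canonical module $\omega_{K[\Delta]}$.
\end{theorem}

In particular, the ideal of interior faces has the Hilbert series $t^dh(\Delta,1/t)/(1-t)^d$, and
\begin{equation}
\label{boundary}
(1-t)h(\partial\Delta,t)=h(\Delta,t)-t^dh(\Delta,1/t).
\end{equation}
We use the hard Lefschetz theorem for spheres in the following form.

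\begin{theorem}[\cite{PP}, \cite{KX}]
\label{lefschetz}
Let $\Lambda$ be a $(d-2)$-dimensional homology sphere over $\FF_2$, and let $\Theta$ be a sequence of $d$ general linear forms. Then $\dim_K(K[\Lambda]/(\Theta))_i=h_i(\Lambda)-h_{i-1}(\Lambda)$ for $i\le(d-1)/2$.
\end{theorem}

We write $\mu(b,j)=\binom{b+j-1}{j}$ for the number of monomials of degree $j$ in $b$ variables, with $\mu(b,0)=1$. Macaulay's bound and Gotzmann's persistence theorem give:

\begin{theorem}[{\cite[Sections 4.2 and 4.3]{BH}}]
\label{gotzmann}
Let $J$ be an ideal of a polynomial ring $S$, generated by forms of degree $j\ge1$. Assume that $\dim_K(S/J)_j=\mu(b,j)$ and $\dim_K(S/J)_{j+1}\ge\mu(b,j+1)$. Then $\dim_K(S/J)_i=\mu(b,i)$ for all $i\ge j$.
\end{theorem}

An \emph{order ideal} is a finite set of monomials closed under taking divisors. For a monomial $u=y_{i_1}\cdots y_{i_j}$ with $i_1\le\dots\le i_j$ we set $\max u=i_j$, and $\max1=0$. Monomials of degree $j$ are ordered by comparing first $i_j$, then $i_{j-1}$, and so on. Thus the first $\mu(b,j)$ of them are those with $\max u\le b$. A set of monomials is \emph{compressed} if it is an initial segment in each degree. By Macaulay's theorem \cite[Section 4.2]{BH}, the compressed set with the same degree sequence as a given order ideal is again an order ideal.

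Fix $k\ge j$, put $(\lambda_1,\dots,\lambda_k)=(0,\dots,0,i_1,\dots,i_j)$ and
$$
F(u)=\bigcup_{l=1}^k\{\lambda_l+2l-1,\ \lambda_l+2l\}.
$$

\begin{proposition}[\cite{BL1}, \cite{Ka}]
\label{squeezed}
Let $\Uc$ be a non-empty compressed order ideal of monomials of degree at most $k$. Then the sets $F(u)$, $u\in\Uc$, are the facets of a shellable ball with $h$-polynomial $\sum_{u\in\Uc}t^{\deg u}$.
\end{proposition}

\section{The canonical ideal and pairs of order ideals}
\label{canonical}

A monomial in variables $y_i$ and $z_a$ is called \emph{pure} if it involves no $z_a$, and \emph{mixed} otherwise.

\begin{theorem}
\label{necessary}
Let $\Delta$ be a homology ball of dimension $d-1$. Let $b,e\ge1$ be integers such that $d\ge2e+3$ and $h_j=\mu(b,j)$ for $j=e+1,e+2$. Then there exists an order ideal in $b$ variables $y_i$ and $h_1-b$ variables $z_a$ which has, in each degree $j\le e$, exactly
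$$
\mu(b,j)-h_{d-j}\ \text{ pure monomials and }\ h_j-\mu(b,j)\ \text{ mixed monomials.}
$$
\end{theorem}

\begin{proof}
Let $\Theta$ be a general linear system of parameters. Write $A=K[\Delta]/(\Theta)=S/I$, where $S$ is a polynomial ring in $h_1$ variables. Then $\dim_KA_j=h_j$.

Let $J$ be the ideal generated by $I_{e+1}$. By Theorem \ref{gotzmann} the ring $S/J$ has dimension $b$ and multiplicity $1$. So $J$ is contained in a graded prime ideal $\pp$ such that $S/\pp$ has dimension $b$ and multiplicity $1$. Such a prime is generated by linear forms. Choose the variables $y_i,z_a$ of $S$ so that $\pp$ is generated by the $z_a$. Comparing dimensions we get $I_{e+1}=\pp_{e+1}$. Since $\pp$ is prime, also $I_j\subseteq\pp$ for $j\le e$. Hence the ideal $\pp A$ satisfies
$$
(\pp A)_{e+1}=0\quad\text{and}\quad\dim_K(\pp A)_j=h_j-\mu(b,j)\ \text{ for }j\le e.
$$

Set $\overline\omega=\omega_{K[\Delta]}/\Theta\omega_{K[\Delta]}$ and $B=K[\partial\Delta]/(\Theta)$. Theorem \ref{hochster} yields an exact sequence
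$$
\overline\omega\overset{\varphi}{\longrightarrow}A\longrightarrow B\longrightarrow0.
$$
Here $\overline\omega\cong\operatorname{Hom}_K(A,K)(-d)$. Therefore $\dim_K\overline\omega_j=h_{d-j}$, and the socle of $\overline\omega$ lies in degree $d$. By Theorem \ref{lefschetz} and (\ref{boundary}) we have $\dim_KB_j=h_j-h_{d-j}$ for $j\le e+1$. So $\varphi$ is injective in these degrees.

We claim that $\varphi(\overline\omega)\cap\pp A=0$. Otherwise there is a homogeneous $x\ne0$ in $\overline\omega$ of degree at most $e$ with $\varphi(x)\in\pp A$. As $\overline\omega$ has no socle below degree $d$, the element $x$ has a multiple $x'\ne0$ of degree $e+1$. But $\varphi(x')\in(\pp A)_{e+1}=0$, a contradiction.

Thus $\pp A\cong\pp B$, and consequently $\dim_K(B/\pp B)_j=\mu(b,j)-h_{d-j}$ for $j\le e$. Write $B=S/I'$ and take the reverse lexicographic order in which the $z_a$ are the last variables. Then $\ini(I'+\pp)=\ini(I')+\pp$ by \cite[Proposition 15.12]{Ei}. The monomials of degree at most $e$ outside $\ini(I')$ form the desired order ideal.
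\end{proof}

\section{On polytopal balls obtained by cutting a facet}
\label{cuts}

It is convenient to work with the dual polytopes. Let $P$ be a simple polytope and $U$ a set of its vertices. We denote by $\Delta_P(U)$ the simplicial complex with one facet for each $u\in U$, namely the set of facets of $P$ containing $u$. For a facet $W$ of $P$ let $\Delta(P,W)=\Delta_P(U)$, where $U$ consists of the vertices outside $W$. The complexes $\Delta(P,W)$ are the polytopal balls.

An affine function $\ell$ \emph{cuts off} a proper subset $U$ of the vertices if it is negative on $U$ and positive at the other vertices. Then $P\cap\{\ell\ge0\}$ is again simple.

\begin{lemma}
\label{cut}
Let $P$ be a simple polytope.
\begin{enumerate}
\item[(i)] A function cutting off $U$ from a face $G$ of $P$ extends to a function cutting off $U$ from $P$.
\item[(ii)] Let $U$ be cut off from a facet $W$, and let $P'$ and $W'$ be the remaining parts of $P$ and $W$ for an extension as in {\rm(i)}. Then
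$$
h(\Delta(P',W'),t)=h(\Delta(P,W),t)+t\,h(\Delta_W(U),t).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Add to any extension a large multiple of an affine function which vanishes on $G$ and is positive on $P\setminus G$.

(ii): For each $u\in U$ there is one new vertex outside $W$. It lies on the edge leaving $W$ at $u$. So $\Delta(P',W')$ arises from $\Delta(P,W)$ by attaching a cone, with a new apex, over the subcomplex $\Delta_W(U)$.
\end{proof}

For the next theorem fix $e\ge4$, and put $k=e+7$ and $d=3k$. Let
$$
s=s_0=s_1=s_2=s_3\ge s_4\ge s_5\ge\cdots
$$
be integers with $s\ge1$ and $s_j=0$ for $j>e$. We define
\begin{gather*}
Q_b(t)=\sum_{j\ge0}\mu(\min(b,s_j),j)\,t^j,\qquad \phi_j=\mu(s+1,\min(j-1,3)),\\
H(t)=(1+t+\dots+t^k)\sum_{j=0}^{2k}\mu(s+1,\min(j,2k-j))\,t^j.
\end{gather*}
Observe that $H$ is palindromic of degree $d$, and that its coefficient at $t^j$ is $\mu(s+2,j)$ for $j\le k$.

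\begin{theorem}
\label{construction}
Let $E(t)$ be the sum of a non-negative integer multiple of $t$ and of three polynomials of the following forms, all parameters being integers:
\begin{enumerate}
\item[(a)] $\sum_{a=1}^A(t+at^2)Q_{b_a}(t)$, where $s\ge b_1\ge\dots\ge b_A\ge1$;
\item[(b)] $4t+\sum_{i=1}^4b'_it^2+\sum_{i=1}^3\mu(b'_i,2)t^3$, where $0\le b'_i\le s$;
\item[(c)] $\sum_{j=1}^e(\phi_j-\nu_j)t^j$, where $0=\nu_1=\nu_2=\nu_3\le\nu_4\le\dots\le\nu_e\le\mu(s,3)$.
\end{enumerate}
Then $H(t)-t^dQ_s(1/t)+E(t)$ is the $h$-polynomial of a polytopal ball of dimension $d-1$.
\end{theorem}

The proof uses rapidly increasing points on the moment curve as in \cite{BL1}. It starts from the complement of a ball in a sphere, as do the constructions in \cite{Ko}. The cuts for (a) are modelled on the deformed products of \cite{AZ}.

\begin{proof}
\emph{Step 1: cutting a simplex.} Let $Z_0\subset\RR^k$ be the simplex spanned by the unit vectors $\varepsilon_1,\dots,\varepsilon_k$. We construct simple polytopes $Z_a=Z_{a-1}\cap\{\ell_a\ge0\}$ for $a=1,\dots,A$, with linear forms $\ell_a$. Suppose that $Z_{a-1}$ has an $(a+2)$-gonal face avoiding $\varepsilon_4,\dots,\varepsilon_k$. For $a=1$ we take the triangle $\varepsilon_1\varepsilon_2\varepsilon_3$. By Lemma \ref{cut} (i) some $\ell_a$ cuts off a set $V_a$ of $a+1$ vertices of this polygon. The cutting hyperplane meets a $3$-face containing the polygon in an $(a+3)$-gon, so we can continue. The complex $\Delta_{Z_{a-1}}(V_a)$ is the join of a simplex and a path with $a+1$ edges. Its $h$-polynomial is $1+at$.

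Choose $\gamma>1$ with two properties. First, $\ell_a+\gamma>0$ on $Z_0$ for all $a$. Second, adding constants from $[0,1/\gamma]$ to the $\ell_a$ changes neither the vertex--facet incidences of the $Z_a$ nor the sets that are cut off.

\smallskip
\emph{Step 2: functionals on a dual cyclic polytope.} Let $\Gamma$ be an integer, sufficiently large in terms of $k$, $A$ and $\gamma$. Put $\zeta_1=1$ and $\zeta_{i+1}=\Gamma\zeta_i^{2k}$. For a real polynomial $g$ of degree at most $2k$ let $\lc(g)$ be the coefficient of $X^{2k}$. The inequalities
$$
\lc(g)\ge0,\qquad g(\zeta_i)\ge0\quad(1\le i\le s+2k)
$$
define a cone $\Cc$ over a simple polytope, which is dual to the cyclic $2k$-polytope with $s+2k+1$ vertices. Its extreme rays with $\lc>0$ are spanned by the polynomials $g_u=\prod_{i\in F(u)}(X-\zeta_i)$. Here $u$ runs through the monomials in $y_1,\dots,y_s$ of degree at most $k$.

For $0\le j\le k$ set $\psi_j(g)=\sum_{i\le2(k-j)+1}g(\zeta_i)$. Then $\psi_0>0$ on $\Cc\setminus\{0\}$. The least index missing from $F(u)$ is $2(k-\deg u)+1$. Hence $\psi_j(g_u)=0$ if $\deg u<j$, and $\psi_j(g_u)\ge1$ otherwise. The largest index in $F(u)$ is $\max u+2k$. So for $b\ge1$ and $\Omega_b=(2k+1)\zeta_{b+2k}^{2k}$ we have
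\begin{equation}
\label{gap}
\begin{aligned}
\psi_j(g_u)&\le\Omega_b&&\text{if }\max u\le b,\\
\psi_j(g_u)&\ge\tfrac12\zeta_{b+2k+1}=\Gamma\Omega_b/(4k+2)&&\text{if }\max u>b\text{ and }\deg u\ge j.
\end{aligned}
\end{equation}

Any sequence $s=s'_0\ge s'_1\ge\dots\ge s'_k\ge0$ defines a compressed order ideal $\Uc=\{u:\max u\le s'_{\deg u}\}$. Put $\rho_\Uc=\sum_jc_j\psi_j$, where $c_j=1/((2k+2)\Omega_{s'_j})$ if $s'_j\ge1$, and $c_j=4$ otherwise. Then $\rho_\Uc>0$ on $\Cc\setminus\{0\}$, and (\ref{gap}) gives
\begin{equation}
\label{rho}
\rho_\Uc(g_u)\le\tfrac12\ \text{ for }u\in\Uc,\qquad\rho_\Uc(g_u)\ge4\ \text{ for }u\notin\Uc.
\end{equation}
Let $\Qc$ be the order ideal defined by $(s_j)$, and let $\chi=\lc-\rho_\Qc$. Then $\frac12\le\chi(g_u)\le1$ for $u\in\Qc$, and $\chi$ is negative on all other extreme rays of $\Cc$.

\smallskip
\emph{Step 3: the initial ball.} Let $Y=\Cc\cap\{\psi_0=1\}$ and $L>\max_Y\chi$. The product of the simplex $\{\alpha\in\RR^k_{\ge0}:\sum\alpha_i\le L\}$ with $Y$ is a simple $d$-polytope whose dual has $h$-polynomial $H(t)$. The function $\sum\alpha_i-\chi(g)$ cuts off the vertices with $\alpha=0$ and $g\in\RR g_u$, $u\in\Qc$. Let $P_0$ be the remaining polytope and $W_0$ its new facet. By Proposition \ref{squeezed} the removed vertices correspond to a ball with $h$-polynomial $Q_s(t)$. We obtain $\Delta(P_0,W_0)$ by deleting the interior faces of this ball from the dual sphere. Hence
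$$
h(\Delta(P_0,W_0),t)=H(t)-t^dQ_s(1/t).
$$
By Lemma \ref{cut} it remains to cut the facet repeatedly so that the contributions $t\,h(\Delta_W(U),t)$ add up to $E(t)$.

We shall use linear forms in $(\alpha,g)$, so points may be rescaled by positive factors. The points of $W_0$ with $\chi(g)=0$ have $\alpha=0$, and the forms in Steps 4 and 5 will be positive there. The other points are rescaled to $\chi(g)=1$. They form the product $Z_0\times Y'$, where $Y'=\Cc\cap\{\chi=1\}$ is a simple polyhedron with the vertices $g'_u=g_u/\chi(g_u)$, $u\in\Qc$.

\smallskip
\emph{Step 4: the summand} (a). Put $\tau_a=2\gamma^{2(A-a)+1}\Omega_{b_a}$. Then $\tau_a\ge\gamma^2\tau_{a+1}$. Since $\Gamma$ is large, (\ref{gap}) shows that $\psi_0(g'_u)\le\tau_a/\gamma$ if $\max u\le b_a$, and $\psi_0(g'_u)\ge\gamma\tau_a$ otherwise. Define
$$
W_a=W_{a-1}\cap\{\ell_a(\alpha)+\psi_0(g)/\tau_a\ge0\}.
$$
Let $(\alpha,g)$ be a vertex of $W_{a-1}$ at which the new form is not positive. Then $\psi_0(g)<\gamma\tau_a$, so $\psi_0(g)/\tau_{a'}<1/\gamma$ for all $a'<a$. Thus the fibre of $W_{a-1}$ over $g$ is a perturbed copy of $Z_{a-1}$. At most $k-1$ of its inequalities are tight at $\alpha$, and at most $2k$ inequalities of $Y'$ are tight at $g$. A vertex requires $3k-1$ tight inequalities. Hence $\alpha$ is a vertex of the fibre and $g=g'_u$ for some $u\in\Qc$, necessarily with $\max u\le b_a$.

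For every such $u$ we also have $\psi_0(g'_u)/\tau_a\le1/\gamma$. By the choice of $\gamma$, the new form therefore cuts off exactly the vertices corresponding to $V_a\times\{u\in\Qc:\max u\le b_a\}$. The associated complex is a join with $h$-polynomial $(1+at)Q_{b_a}(t)$. This gives (a).

\smallskip
\emph{Step 5: the other summands.} No vertex $(\varepsilon_i,g'_u)$ with $i\ge4$ has been removed. So the faces of $W_0$ on which $\alpha$ is supported in $\{4\},\{5\},\{6\},\{7\}$ and $\{8,\dots,k\}$ respectively are still faces. We make one cut in each of them and extend it by Lemma \ref{cut} (i). Their common vertices have $\alpha=0$ and are not removed, so these cuts do not interfere.

For $i=1,2,3$ let $\Uc$ consist of the monomials of degree at most $2$ in the first $b'_i$ variables. For $i=4$ take those of degree at most $1$ in the first $b'_4$ variables. By (\ref{rho}) the form $\rho_\Uc-2\chi$ cuts off from the $i$-th face the vertices $(\varepsilon_{3+i},g'_u)$, $u\in\Uc$. These four cuts give (b).

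For (c) let $\Psi=\sum_{j=0}^4\Lambda^j\psi_j$ with $\Lambda$ very large. The values $\Psi(g'_u)$ arrange the monomials of degree at most $3$ by degree, and put all others after them. Let $u<u'$ be cubic monomials. Then $\psi_3(g_u)=g_u(\zeta_{2k-5})$, and likewise for $u'$. The largest index in which $F(u)$ and $F(u')$ differ belongs to $F(u')$. So $\psi_3(g_{u'})\ge\frac\Gamma2\psi_3(g_u)$, and $\Psi$ lists the cubics in their given order.

For $1\le i\le e$ let $\Uc_i$ consist of all monomials of degree at most $\min(2,e-i)$ and, if $i\le e-3$, of the first $\mu(s,3)-\nu_{i+3}$ cubics. Then $\Uc_1\supseteq\dots\supseteq\Uc_e$ are sublevel sets of $\Psi$. For suitable thresholds $\vartheta_i$ the form $\Psi(g)-\sum_i\vartheta_i\alpha_{7+i}$ cuts off from the last face the vertices $(\varepsilon_{7+i},g'_u)$, $u\in\Uc_i$. Sort the faces of the associated complex by the least $i$ for which the facet $\{\alpha_{7+i}=0\}$ is not among their elements. With Proposition \ref{squeezed} this gives the $h$-polynomial $\sum_it^{i-1}\sum_{u\in\Uc_i}t^{\deg u}$. Its product with $t$ is (c).

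Finally, cutting off a single vertex contributes $t$, and this can be repeated at will.
\end{proof}

\section{The partition problem and its consequences}
\label{reduction}

The \emph{partition problem} asks, for given positive integers $p_1,\dots,p_n$, whether there are signs $\sigma_l=\pm1$ with $\sum_l\sigma_lp_l=0$. It is NP-complete \cite{Kp}. We associate a polynomial $h(t)$ to each instance.

The idea is as follows. In an order ideal each variable $z_a$ is combined with some number $b_a$ of the variables $y_i$. We fix levels $\beta_1>\dots>\beta_{2n}$, and think of $x_i$ as the number of $a$ with $b_a\ge\beta_i$. Degree $2$ imposes a linear upper bound on $x$. High degrees impose lower bounds on the $x_i$ and on certain convex functions of $(x_{2l-1},x_{2l})$. Together they leave two possibilities for each $l$. Degree $3$ then gives the equation $\sum_l\sigma_lp_l=0$. One further variable $z_0$ serves to absorb the errors.

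Let $R$ be the least power of $2$ with $R\ge100^{n+1}\max_lp_l$. Let $C$ be an absolute constant, a positive integer which is fixed at the end of the proof. Put
$$
T=R^C,\quad c=RT,\quad M=T^{100}=2^m,\quad m_i=m+5i,\quad e=m_{2n}+2.
$$
Then $e\le1.1m$ and $e\le T$. We write $O(X)$ for a quantity of absolute value at most $R^{C_0}X$, where $C_0$ is an absolute constant \emph{not depending on $C$}.

For $1\le l\le n$ let $\beta_{2l-1}=4^{n-l+1}M$, and let $\beta_{2l}$ be the least positive integer such that
$$
\kappa_l=\mu(\beta_{2l},m_{2l-1}+1)\big/\mu(\beta_{2l-1},m_{2l-1})\ \ge\ 100^lT.
$$
Set $\beta_{2n+1}=0$. For $1\le i\le2n$ put
$$
w_i=\beta_i-\beta_{i+1},\qquad v_i=\mu(\beta_i,2)-\mu(\beta_{i+1},2)=\tfrac12w_i(\beta_i+\beta_{i+1}+1),
$$
and let $\theta_i(b)$ be the point of $[0,1]$ nearest to $(\mu(b,2)-\mu(\beta_{i+1},2))/v_i$. Define
$$
\bar s_j=\begin{cases}\beta_1&\text{if }0\le j\le m_1,\\ \beta_i&\text{if }m_{i-1}<j\le m_i,\ 2\le i\le 2n,\\ 0&\text{if }j>m_{2n},\end{cases}
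\qquad q_j=\mu(\bar s_j,j).
$$
Note that $q_{m_{2l-1}+1}=\kappa_lq_{m_{2l-1}}$.

\begin{lemma}
\label{estimates}
For $1\le l\le n$ and $1\le i\le2n$ we have:
\begin{enumerate}
\item[(i)] $\frac13\le\beta_{2l}/\beta_{2l-1}\le\frac23$ and $\kappa_l\le2\cdot100^lT$. Hence $w_i\ge\beta_i/4\ge M/3$ and $\frac12\le w_{2l-1}/w_{2l}\le8$.
\item[(ii)] $(c+1)^{m_i-j}q_j\le T^{-50}q_{m_i}$ for $0\le j<m_i$.
\item[(iii)] $\mu(\min(b,\beta_i),j)\le(\theta_i(b)^2+1/T)\,\mu(\beta_i,j)$ for integers $b\ge0$ and $m\le j\le e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For real $b\ge M$ and $j\le e$ we have $b^j/j!\le\mu(b,j)\le2b^j/j!$. Let $\beta=\beta_{2l-1}$ and $j=m_{2l-1}$. For $\frac13\le\eta\le1$ the quotient $\mu(\eta\beta,j+1)/\mu(\beta,j)$ is thus within a factor $2$ of $\eta^{j+1}\beta/(j+1)$. It is less than $1$ for $\eta=1/3$, and at least $M^{0.18}/(2e)\ge100^lT$ for $\eta=0.6$. This locates $\beta_{2l}$. The bound on $\kappa_l$ follows from the minimality of $\beta_{2l}$, since $\mu(b,j+1)\le2\mu(b-1,j+1)$ for $b\ge M$.

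(ii): For $b\ge M$ and $j<e$ we have $\mu(b,j+1)/\mu(b,j)\ge M/e\ge(c+1)M^{1/2}$. By (i), passing from one level to the next divides $\mu$ by at most $3^e\le M^2$. If there are $f$ changes of level between $j$ and $m_i$, then $m_i-j\ge\max(5f,1)$. Hence $q_{m_i}/q_j\ge(c+1)^{m_i-j}M^{1/2}$.

(iii): We may assume $b=(1-\eta)\beta_i$ with $\eta\ge0$. Then
$$
\mu(b,j)/\mu(\beta_i,j)\le(1-\eta/2)^j\le\exp(-m\eta/2).
$$
For $\eta\ge1/32$ this is at most $1/T$. For $\eta\le1/32$ it is at most $1-16\eta\le(1-8\eta)^2$. Finally $1-\theta_i(b)\le\eta\beta_i^2/v_i\le8\eta$.
\end{proof}

Next we define a point $\bar x\in\RR^{2n}$, radii $r_i$ and functions $G_l$ by
\begin{gather*}
\bar x_{2l-1}=\kappa_lw_{2l-1}/w_{2l},\qquad\bar x_{2l}=20\cdot100^lT,\qquad G_l(x)=\tfrac12x_{2l-1}^2+\kappa_lx_{2l},\\
r_i=\frac{TM^2p_l}{R\,(\beta_{2l-1}-\beta_{2l+1})\,w_i}\qquad\text{for }i=2l-1,\,2l.
\end{gather*}
By Lemma \ref{estimates} (i) we have $T/R^2\le r_i\le T$. Moreover, the intervals $[\bar x_i-r_i,\bar x_i+r_i]$ are disjoint, in increasing order, and contained in $[T,c-4]$. For all $\xi\in\RR^{2n}$,
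\begin{equation}
\label{expand}
G_l(\bar x+\xi)=G_l(\bar x)+\tfrac12\xi_{2l-1}^2+\frac{\kappa_l}{w_{2l}}\,(w_{2l-1}\xi_{2l-1}+w_{2l}\xi_{2l}).
\end{equation}
For a vector of signs $\sigma$ put $\xi^\sigma_{2l-1}=\sigma_lr_{2l-1}$ and $\xi^\sigma_{2l}=-\sigma_lr_{2l}$. Then
\begin{equation}
\label{signs}
w_{2l-1}\xi^\sigma_{2l-1}+w_{2l}\xi^\sigma_{2l}=0,\qquad\sum_iv_i\xi^\sigma_i=\frac{TM^2}{2R}\sum_l\sigma_lp_l.
\end{equation}

Now we can write down $h(t)$. Let
\begin{align*}
L_{m_i+1}&=\lfloor(\bar x_i-r_i-1)\,q_{m_i}\rfloor&&(1\le i\le2n),\\
L_{m_{2l-1}+2}&=\lfloor(G_l(\bar x)+\tfrac12r_{2l-1}^2-2c)\,q_{m_{2l-1}}\rfloor&&(1\le l\le n),
\end{align*}
and $L_j=0$ for all other $j$. These numbers are non-negative. Put $S_j=\sum_{i=4}^{j-1}(cq_{i-1}+c^2q_{i-2})$. By Lemma \ref{estimates} (ii),
\begin{equation}
\label{slack}
S_{m_i+1}\le q_{m_i},\qquad S_{m_i+2}\le(c+2)q_{m_i}.
\end{equation}
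Define
$$
N_1=c,\qquad N_2=\Big\lceil\sum_iw_i\bar x_i\Big\rceil+7\beta_1,\qquad N_3=\Big\lceil\sum_iv_i\bar x_i\Big\rceil+M^2,
$$
and $N_j=L_j-S_j$ for $4\le j\le e$. In particular $N_4=0$. Let $D=N_2+1$ and $s=D^{21}+S_{e+1}$. Set $s_j=s$ for $j\le3$ and $s_j=\bar s_j$ for $j\ge4$. With the notation of Section \ref{cuts} we put
$$
h(t)=H(t)-t^dQ_s(1/t)+\sum_{j=1}^e(\phi_j+N_j)t^j.
$$
The numbers $m$, $e$ and $d$ are bounded by a constant multiple of $\log R$. All numbers above have polynomially many digits, and $\beta_{2l}$ is found by bisection. So $h(t)$ can be computed in polynomial time.

\begin{theorem}
\label{equivalence}
If the absolute constant $C$ is large enough, then the following statements are equivalent:
\begin{enumerate}
\item[(i)] There are signs $\sigma_l$ with $\sum_l\sigma_lp_l=0$;
\item[(ii)] $h(t)$ is the $h$-polynomial of a polytopal ball of dimension $d-1$;
\item[(iii)] $h(t)$ is the $h$-polynomial of a homology ball of dimension $d-1$;
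\item[(iv)] There is an order ideal with exactly $\mu(s_j,j)$ pure and $\phi_j+N_j$ mixed monomials of degree $j$, for $1\le j\le e$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Let $x=\bar x+\xi^\sigma$, $A_i=\lfloor x_i\rfloor$ and $A=A_{2n}$. For $1\le a\le A$ let $b_a$ be the largest $\beta_i$ with $a\le A_i$. Write $\sum_jn_jt^j$ for the polynomial (a) of Theorem \ref{construction}. Then
$$
n_1=A,\qquad n_2=\sum_iw_iA_i+\mu(A,2),\qquad n_3=\sum_iv_iA_i+\sum_aab_a.
$$
We have $\mu(A,2)\le\beta_1$ and $\sum_aab_a\le M^2$. So (\ref{signs}) gives $N_2-n_2\ge6\beta_1$ and
$$
0\le N_3-n_3\le\mu(\beta_1,2)+M^2+1\le\beta_1^2.
$$
By Gauss' theorem on triangular numbers, $N_3-n_3=\sum_{i=1}^3\mu(b'_i,2)$ for some $b'_i\ge0$. Here $b'_i\le2\beta_1$, so $b'_4=N_2-n_2-b'_1-b'_2-b'_3$ lies between $0$ and $s$. This defines (b).

For $j\ge4$ we claim that $L_j\le n_j\le cq_{j-1}+c^2q_{j-2}$. The upper bound is clear. The lower bound follows from $n_{m_i+1}\ge A_iq_{m_i}$ and
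$$
n_{m_{2l-1}+2}\ge\big(\mu(A_{2l-1},2)+\kappa_lA_{2l}\big)q_{m_{2l-1}}\ge(G_l(x)-2c)\,q_{m_{2l-1}},
$$
because $G_l(x)=G_l(\bar x)+\frac12r_{2l-1}^2$ by (\ref{expand}) and (\ref{signs}). Therefore $\nu_j=n_j-N_j$ satisfies $S_j\le\nu_j\le S_{j+1}\le s$ for $4\le j\le e$. This defines (c). Adding $(c-4-A)t$ we get $E(t)=\sum_j(\phi_j+N_j)t^j$, and Theorem \ref{construction} applies.

(ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(iv) is Theorem \ref{necessary} with $b=s+2$.

(iv)$\Rightarrow$(i): Let $\Oc$ be such an order ideal. Its variables are $y_1,\dots,y_s$ and $z_0,\dots,z_c$. For each monomial $z$ in the $z_a$, replace the order ideal $\{u\text{ pure}:zu\in\Oc\}$ by the compressed one with the same degree sequence. This preserves inclusions, so the result is again an order ideal. Hence we may assume that all these sets are compressed. In particular, a pure monomial of degree $j$ in $\Oc$ involves only $y_1,\dots,y_{s_j}$.

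\smallskip
\emph{Step 1: the variable $z_0$.} Let $\ell_a$ be the number of $i$ with $z_ay_i\in\Oc$. We may assume that $\ell_0$ is the largest of these numbers. Degree $2$ gives $\sum_a\ell_a\le s+D$. As $c+1\le D$, degree $4$ gives
$$
\frac{s^3}6\le\phi_4\le\sum_a\mu(\ell_a,3)+3D^4s^2\le\frac{(s+D)^2(\ell_0+2)}6+3D^4s^2.
$$
It follows that $\ell_0\ge s-19D^4$, and so $\sum_{a\ge1}\ell_a\le20D^4$. The monomials of $\Oc$ divisible by some $z_a$ with $a\ge1$ thus involve at most $D^5$ variables altogether. At most $D^{20}<s$ of them have degree $4$.

Call a monomial \emph{special} if it has the form $z_0^iu$ with $i\ge1$ and $u$ pure of degree at most $3$. There are $\phi_j$ special monomials of degree $j$. By what we just saw, fewer than $s$ of those of degree $4$ are missing from $\Oc$. A missing special monomial of smaller degree would have at least $s$ missing special multiples of degree $4$. So $\Oc$ contains all special monomials of degree at most $3$.

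Call the non-special mixed monomials of $\Oc$ \emph{ordinary}. Their number in degree $j$ is exactly $N_j$ for $j\le3$, and at least $N_j$ for $4\le j\le e$. In particular $\sum_{a\ge1}\ell_a\le N_2=O(TM)$.

\smallskip
\emph{Step 2: degrees $2$ and $3$.} Let $b_a$ be the largest value of $\max u$ over the pure quadratic $u$ with $z_au\in\Oc$, and $b_a=0$ if there is none. Put
$$
x_i=\sum_{a\ge1}\theta_i(b_a),\qquad\xi=x-\bar x,\qquad U_0=\sum_{a\ge1}\max(b_a-\beta_1,0),
$$
and $U_l=w_{2l-1}\xi_{2l-1}+w_{2l}\xi_{2l}$ for $1\le l\le n$. Since $\mu(b,2)$ is convex in $b$, the number $w_i\theta_i(b)$ is at most the length of $[0,b]\cap[\beta_{i+1},\beta_i]$. Thus $U_0+\sum_iw_ix_i\le\sum_{a\ge1}b_a\le N_2$, that is,
\begin{equation}
\label{deg2}
U_0+U_1+\dots+U_n\le O(M).
\end{equation}
By compression, the number of pure quadratic $u$ with $z_au\in\Oc$ lies between $\mu(b_a,2)-b_a$ and $\mu(b_a,2)$. There are at most $(c+1)N_2+(c+1)^3$ other ordinary monomials of degree $3$. Hence $N_3=\sum_{a\ge1}\mu(b_a,2)+O(M^2)$, and therefore
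\begin{equation}
\label{deg3}
\Big|\sum_iv_i\xi_i\Big|\le U_0(\beta_1+U_0)+O(M^2).
\end{equation}

\smallskip
\emph{Step 3: high degrees.} Consider the ordinary monomials of degree $j$ which have degree $j'$ in the $y_i$. Their number is at most $(c+1)^{j-j'}q_{j'}$ if $j'\ge4$. If $j'\le3$, it is at most $(c+1)^{j-j'}N_2^{j'}$, and $N_2^{j'}=O(T^3)q_{j'}$. By Lemma \ref{estimates} (ii), for $j\le m_i+2$ all $j'<m_i$ together contribute only $O(1)q_{m_i}$.

If $u$ is pure of degree at least $2$ and $z_au\in\Oc$, then $\max u\le b_a$. Let $j'\ge m$ with $s_{j'}=\beta_i$. By Lemma \ref{estimates} (iii), the number of monomials $z_au\in\Oc$ with $u$ pure of degree $j'$ is at most $(1+x_i+c/T)q_{j'}=(x_i+O(1))q_{j'}$. Similarly, as $\min(\theta,\theta')^2\le\theta\theta'$ for $\theta,\theta'\ge0$, the number of monomials $z_az_{a'}u\in\Oc$ is at most $(\frac12x_i^2+O(T))q_{j'}$. We conclude that
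$$
N_{m_i+1}\le(x_i+O(1))\,q_{m_i},\qquad N_{m_{2l-1}+2}\le(G_l(x)+O(T))\,q_{m_{2l-1}}.
$$
In view of (\ref{expand}) and (\ref{slack}) this means
\begin{gather}
\label{lower}
\xi_i\ge-r_i-O(1),\\
\label{convex}
\tfrac12\xi_{2l-1}^2+\frac{\kappa_l}{w_{2l}}\,U_l\ge\tfrac12r_{2l-1}^2-O(T).
\end{gather}

\smallskip
\emph{Step 4: the signs.} Apply (\ref{lower}) to $i=2l-1$ and $i=2l$. Since $w_{2l-1}r_{2l-1}=w_{2l}r_{2l}$, we get
\begin{equation}
\label{range}
-r_{2l-1}-O(1)\le\xi_{2l-1}\le r_{2l-1}+U_l/w_{2l-1}+O(1).
\end{equation}
Note that $T/(RM)\le\kappa_l/w_{2l}\le3RT/M$. If $U_l\le0$, then $\xi_{2l-1}^2\le r_{2l-1}^2+O(T)$ by (\ref{range}), and (\ref{convex}) yields $U_l\ge-O(M)$. So this lower bound holds for every $l$. As $U_0\ge0$, it follows from (\ref{deg2}) that $U_l=O(M)$ for $0\le l\le n$.

Now (\ref{convex}) and (\ref{range}) give $\xi_{2l-1}^2=r_{2l-1}^2+O(T)$. Since $r_{2l-1}\ge T/R^2$, there is a sign $\sigma_l$ with $\xi_{2l-1}=\sigma_lr_{2l-1}+O(1)$. Using $U_l=O(M)$ once more we obtain $\xi_i=\xi_i^\sigma+O(1)$ for all $i$. Then (\ref{deg3}) and (\ref{signs}) imply
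$$
\frac{TM^2}{2R}\sum_l\sigma_lp_l=O(M^2).
$$
Thus $|\sum_l\sigma_lp_l|\le R^{C_0-C}$ for an absolute constant $C_0$. We fix $C>C_0$. Then this integer is $0$, as desired.
\end{proof}

Since $f$-vectors and $h$-vectors can be converted into each other in polynomial time, Theorem \ref{main} follows from the equivalence of (i), (ii) and (iii).

Recall that a $d$-dimensional polyhedron is \emph{simple} if it has a vertex and every vertex lies on exactly $d$ facets.

\begin{corollary}
\label{polyhedra}
The following decision problems are NP-hard:
\begin{enumerate}
\item[(i)] Is a given vector the $f$-vector of a simple polyhedron?
\item[(ii)] Are two given vectors the $f$-vectors of a simplicial polytope and of one of its vertex figures?
\end{enumerate}
\end{corollary}

\begin{proof}
(i): The normal fan of a simple $d$-polyhedron triangulates a $(d-1)$-sphere if the polyhedron is bounded, and a $(d-1)$-ball otherwise. The face numbers of this triangulation are those of the polyhedron in reverse order. The polynomial $h(t)$ of Theorem \ref{equivalence} has $h_d=0$, so it does not belong to a sphere. Conversely, a polytopal ball $\Delta(P,W)$ arises from the simple polyhedron obtained from $P$ by sending $W$ to infinity. Now apply Theorem \ref{equivalence}.

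(ii): Let $\Delta$ be obtained by deleting a vertex from the boundary of a simplicial polytope. Then the vertex figure has the $h$-polynomial $h(\partial\Delta,t)$, and the polytope has the $h$-polynomial $h(\Delta,t)+t\,h(\partial\Delta,t)$. By (\ref{boundary}) this pair and $h(\Delta,t)$ determine each other, so Theorem \ref{equivalence} applies again.
\end{proof}

\end{document}
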